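\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fy}{\mathfrak{y}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

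\begin{document}
\title{An open image theorem with linear exponent\\ for products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ non-CM elliptic curves over a number field of degree $d$, no two of them geometrically isogenous, and let $H\geq 1$ be an upper bound for $\log d$ and for their Faltings heights. We show that the adelic Galois image of their product has index at most $C(n)\,d\,(dH)^{4n}$ in the group of tuples with equal determinants, with $C(n)$ explicit. The exponents known so far were quadratic in $n$. We also show that $C(n)$ must grow faster than any exponential.
\end{abstract}

\section{Introduction}

The purpose of this paper is to sharpen Lombardo's explicit open image theorem for products of elliptic curves \cite{Lom16}. We prove the following.

\begin{theorem}\label{thm_Main}
Let $K$ be a number field of degree $d$ and let $E_1,\ldots,E_n$, $n\geq1$, be elliptic curves over $K$. Assume that over $\overline K$ none of them has complex multiplication and no two are isogenous. Put $H=\max\{1,\log d,\max_i h(E_i)\}$, where $h$ is the stable Faltings height. The image $G$ of $\operatorname{Gal}(\overline K/K)$ in
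\[
\Delta=\{(x_1,\ldots,x_n)\in\GL_2(\hat\Z)^n \mid \det x_1=\cdots=\det x_n\}
\]
satisfies
\begin{equation}\label{eq_Main}
[\Delta:G]\leq \exp\bigl(2^{150n^3}\bigr)\cdot d\cdot (dH)^{4n}.
\end{equation}
For $n\geq2$ it also satisfies
\begin{equation}\label{eq_Pairs}
[\Delta:G]\leq d\cdot\bigl(e^{331776}\,dH\bigr)^{14n(n-1)}.
\end{equation}
\end{theorem}

\begin{remark}
Without the isolated factor $d$, both bounds hold for the index of the commutator subgroup $G'$ in $\SL_2(\hat\Z)^n$. When $n=1$, a rational cyclic isogeny of degree $N$ makes this index at least $N^2/\zeta(2)$, so we recover $N\ll(dH)^2$. The exponent $4$ for $G'$ therefore cannot be lowered without improving, for non-CM curves, the exponent in the elliptic isogeny theorem of \cite[Th\'eor\`eme 1.4]{GR14}. If the images of the individual curves have bounded level, as is the case for semistable curves over $\Q$, then $4n$ can be replaced by $3n/2+\varepsilon$ (theorem \ref{thm_BoundedLevel}).
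\end{remark}

The bound of \cite[Theorem 1.1]{Lom16} is $\bigl(\delta\,(dH^2)^{10^{13}}\bigr)^{n(n-1)}$ with $\delta=\exp\exp\exp(12)$, and \eqref{eq_Pairs} is smaller for all $n$, $d$ and $H$. Chen \cite{ChenB} has extended that theorem to abelian varieties of $\GL_2$-type, again with an exponent proportional to $n(n-1)$. For a single curve over an arbitrary number field the best exponent we know of is $12395$ (\cite[Remark 1.1]{Lom15}, see also \cite[Theorem 1.4]{Fur}), whereas \eqref{eq_Main} gives $O(d^5H^4)$. For a single curve over $\Q$ more is known than we prove here: Furio \cite{Fur} obtained $H^{3+\varepsilon}$, and Bisatt, Furio and Lombardo \cite{BFL} obtained $H^{2+\varepsilon}$.

It is natural to hope that \eqref{eq_Main} and \eqref{eq_Pairs} have a common refinement $(CdH)^{\gamma n}$ with absolute constants $C$ and $\gamma$. The next result shows that they do not.

\begin{theorem}\label{thm_Lower}
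For infinitely many $n$ there are elliptic curves $E_1,\ldots,E_n$ over $\Q$, satisfying the hypotheses of theorem \ref{thm_Main}, with $H=O(\log n)$ and $[\Delta:G]\geq n^{n/(3\log\log n)}$.
\end{theorem}

We do not determine the true growth of the constant in \eqref{eq_Main}. Nor do we remove the dependence on $H$, which would answer Serre's uniformity question.

Here is the plan of the proof. The quadratic exponents of \cite{Lom16,ChenB} come from treating the curves two at a time. We treat them all at once, by means of the ring $\Lambda\subseteq M_2(\hat\Z)^n$ spanned by a suitable open subgroup $U$ of $G$. In section \ref{sect_Periods} the period theorem bounds the index $D$ of $\Lambda$ by roughly $(dH)^{2n}$. The idea of bounding such an order directly by the period theorem is due to Gaudron and R\'emond \cite{GR23}.

In sections \ref{sect_Pink} and \ref{sect_Local} we show that $U'$ is at least as large as the additive group $[\Lambda,\Lambda]$, whose index is at most $D^2$. This rests on a variant of Pink's theorem \cite{Pink} for groups that need not be pro-$\ell$; see \cite{Bel,CLM} for other extensions of Pink's theory. Chen \cite{ChenA,ChenB} also combines the span of the image with Pink's theorem, and with logarithms at $2$, but after adjoining the $\ell$-torsion at each exceptional prime. That would raise the degree by a power of $\ell$, which is too much for our purposes. The subgroups we use cost a factor bounded independently of $\ell$.

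These factors still accumulate over the exceptional primes. In section \ref{sect_Adelic} we first absorb them into a small power of $D$, as is done in \cite{Lom15,Fur}. We then show that each of them comes with a saving in the index, which leads to the exact exponent $4n$. Theorem \ref{thm_Lower} is proved in section \ref{sect_Lower} and theorem \ref{thm_Main} in section \ref{sect_Conclusion}.

\medskip\noindent\textbf{Notation.} We use freely that $G$ is open in $\Delta$ \cite{Ser72,Lom16}.
\begin{itemize}
\item $\M=M_2(\hat\Z)^n$, $S=\SL_2(\hat\Z)^n$ and $\fs_\ell=\mathfrak{sl}_2(\Z_\ell)^n$. A subscript $\ell$ denotes the $\ell$-adic projection, and $\pi_i$ is the $i$-th coordinate.
\item We regard $\M_\ell$ as $M_2(\Z_\ell^n)$, so traces lie in $\Z_\ell^n$. \emph{Scalars} are elements of the diagonal copy of $\Z_\ell$, and spans are taken over $\Z_\ell$. An \emph{order} is an open subring.
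\item $U'$ is the closed commutator subgroup of $U$, and $\Lambda(U)$ is the span of a subgroup $U$ of $\M_\ell^\times$. For modules $X,Y$ we write $[X,Y]$ for the span of the brackets $xy-yx$.
\item $\B(N)$ is the kernel of $\SL_2(\hat\Z)\to\SL_2(\Z/N\Z)$, and $\B_\ell(N)$ is its $\ell$-adic component.
\end{itemize}

\section{Preliminaries on period bounds}\label{sect_Periods}

Our transcendence input is the following theorem. We use Faltings' original normalisation of the height; the results hold a fortiori for any larger one.

\begin{theorem}[{\cite[Th\'eor\`emes 1.1 and 1.2]{GR14}}]\label{thm_Periods}
Let $(B,L)$ be a polarised abelian variety of dimension $g$ over a number field $F\subset\mathbb C$. Let $\|\cdot\|$ be the norm given by the Riemann form of $L$, let $\omega\neq0$ be a period of $B_{\mathbb C}$, and put $h^*=\max\{1,h(B),\log\deg_LB\}$. Then $\|\omega\|^{-2}\leq14[F:\Q]h^*$. If $\omega$ is not a period of a proper abelian subvariety of $B_{\mathbb C}$, then
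\[
(\deg_LB)^{1/g}\,\|\omega\|^{-2}\leq50g^{2g+6}[F:\Q]h^*.
\]
\end{theorem}

\begin{proposition}\label{prop_Order}
Put $\kappa=2^{10}(2n)^{4n+8}$. If an order $\Lambda\subseteq\M$ contains an open subgroup of $G$ of index at most $m$, then
\[
[\M:\Lambda]\leq\bigl((\kappa m)^{5/4}dH\bigr)^{2n}.
\]
\end{proposition}

\begin{proof}
Fix $\overline K\subset\mathbb C$, let $F$ be the fixed field of the subgroup, and put $g=2n$ and $X=[\M:\Lambda]^{1/g}$. Choose a basis $\omega_{i1},\omega_{i2}$ of the periods of $E_i$ whose ratio $\tau_i$ lies in the standard fundamental domain, and let $y_i=\operatorname{Im}\tau_i$. For the principal polarisation we have $\|\omega_{i1}\|^2=1/y_i$ and $\|\omega_{i2}\|^2=|\tau_i|^2/y_i$, so
\[
1\leq\|\omega_{i1}\|^2\|\omega_{i2}\|^2\leq4/3.
\]
Theorem \ref{thm_Periods} gives $y_i\leq14dH$, so all the $\|\omega_{ik}\|^2$ are at most $q:=19dH$. We can thus choose positive integers $a_{ik}$ with $q\leq a_{ik}\|\omega_{ik}\|^2\leq2q$. Their geometric mean lies between $q\sqrt3/2$ and $2q$.

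Give $A=\prod E_i^2$ the product polarisation with weights $a_{ik}$. The period $\omega=(\omega_{ik})$ satisfies $\|\omega\|^2\leq2gq$. A proper abelian subvariety of $A_{\mathbb C}$ is killed by a nonzero homomorphism to some $E_i$. By our hypotheses this has the form $z\mapsto az_{i1}+bz_{i2}$ with $a,b\in\Z$, so its differential does not kill $\omega$.

The map $x\mapsto(x_i\omega_{ik})_{i,k}$ identifies $\M$ with the adelic Tate module of $A$. It sends $1$ to $\omega$, and Galois acts by left multiplication. Hence $\Lambda$ is the Tate module of an abelian variety $B/F$ with an isogeny $B\to A$ of degree $X^g$, and $\omega$ is a period of $B$ because $1\in\Lambda$. The pulled-back polarisation has degree $g!\,X^g\prod a_{ik}$. Therefore
\[
\frac{(\deg_LB)^{1/g}}{\|\omega\|^2}\geq\frac{\sqrt3}{4e}X\geq\frac X{6.3},\qquad
\log\deg_LB\leq g\log(38gdHX)\leq3.2g^2(H+\log X).
\]
Also $h(B)\leq gH+\frac g2\log X$. Theorem \ref{thm_Periods} now gives $X\leq td(H+\log X)$ with $t=\kappa m$. Since $\log X\leq X/(2td)+\log(2td)$, we get $X\leq2t(2+\log2t)dH$. This is at most $t^{5/4}dH$, because $t\geq2^{22}$.
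\end{proof}

\section{Brackets in orders and a Pink-type result}\label{sect_Pink}

We begin with some linear algebra. The inclusion in the first part of the next lemma is essentially \cite[Lemma 3.1]{ChenA}.

\begin{lemma}\label{lemma_Brackets}
Let $\Lambda\subseteq\M_\ell$ be a submodule of finite index $D$.
\begin{enumerate}
\item $[\Lambda,\Lambda]$ has index at most $D^2$ in $\fs_\ell$ and contains $D\fs_\ell$.
\item If $\Lambda$ is an order and every $\pi_i(\Lambda)$ contains $\ell^aM_2(\Z_\ell)$, this index is at most $\ell^{9an}D^{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bracket induces an isomorphism $\bigwedge^2(M_2(\Z_\ell)/\Z_\ell)\to\mathfrak{sl}_2(\Z_\ell)$, as one checks on the matrix units $e_{11},e_{12},e_{21}$. A sublattice with elementary divisors $\alpha,\beta,\gamma$ has an exterior square with elementary divisors $\alpha\beta,\alpha\gamma,\beta\gamma$. This proves (1) for $n=1$. Applied to the intersection of $\Lambda$ with each factor, it proves the inclusion for all $n$.

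Let $I_i=\pi_i\bigl(\Lambda\cap\bigcap_{j<i}\ker\pi_j\bigr)$, so that $D=\prod[M_2(\Z_\ell):I_i]$. The corresponding piece of $[\Lambda,\Lambda]$ contains $[\pi_i(\Lambda),I_i]\supseteq[I_i,I_i]$, and the index bound in (1) follows.

In (2), let $r_iM_2(\Z_\ell)$ be the two-sided ideal generated by $I_i$, with $r_i$ a power of $\ell$. Then $\prod r_i^4\leq D$. As $I_i$ is an ideal of $\pi_i(\Lambda)$, it contains $\ell^{2a}r_iM_2(\Z_\ell)$. So $[\pi_i(\Lambda),I_i]$ contains $\ell^{3a}r_i\mathfrak{sl}_2(\Z_\ell)$.
\end{proof}

Write $\Theta(u)=u-\frac12\tr u$. For traceless $x,y\in M_2(\Q_\ell)^n$ put $\langle x,y\rangle=\frac12\tr(xy)$ and $x\times y=\frac12[x,y]$. Then
\[
xy=\langle x,y\rangle+x\times y,\qquad x\times(y\times z)=\langle x,y\rangle z-\langle x,z\rangle y,
\]
and $\langle x\times y,z\rangle$ is alternating. From these we get a form of Pink's identity:
\begin{equation}\label{eq_Pink}
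x^2\,(a\times b)=x\times(x\times(a\times b))+(x\times b)\times(x\times a).
\end{equation}

For the rest of this section $\ell$ is odd and $U$ is an open subgroup of $\Delta_\ell$. Let $V$ be the closed subgroup generated by the squares in $U$, and put $\Lambda=\Lambda(V)$. This is an order, since $V$ contains nontrivial upper and lower elementary matrices in each factor. It is stable under $u\mapsto\tr u-u$, which on $V$ is the map $u\mapsto\det(u)u^{-1}$. Hence
\[
\Lambda=R\oplus L,\qquad R=\Lambda\cap\Z_\ell^n,\qquad L=\Theta(\Lambda).
\]
Expanding $u=\frac12\tr u+\Theta(u)$ shows that, as operators on $\fs_\ell$,
\begin{equation}\label{eq_Ad}
\Ad u-\Ad u^{-1}=\det(u)^{-1}\ad\Theta(u^2).
\end{equation}

\begin{lemma}\label{lemma_Squares}
The module $L$ is spanned by the elements $\Theta(u^2)$ with $u\in U$.
\end{lemma}

\begin{proof}
Let $L_0$ be their span and let $\mathcal A$ be the algebra spanned by $\Ad U$. Write $*$ for the adjoint with respect to $\langle\,,\rangle$, so that $(\Ad u)^*=\Ad u^{-1}$. By \eqref{eq_Ad}, the skew-adjoint part of $\mathcal A$ is $\ad L_0$. Thus $L_0=\{x\in\fs_\ell\mid\ad x\in\mathcal A\}$, which is a Lie algebra stable under $\mathcal A$.

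Let $\Tr$ denote the trace on the free $\Z_\ell^n$-module $\fs_\ell$ of rank $3$. As $\langle[x,y],z\rangle$ is alternating, we have
\[
\Tr(\phi)\ad x=\ad(\phi x)+(\ad x)\phi+\phi^*\ad x\qquad(\phi\in\mathcal A).
\]
So $L_0$ is a module over the $\Z_\ell$-algebra $R_0$ generated by $\Tr\mathcal A$. Now $\Tr(\ad x\ad y)=8\langle x,y\rangle$ and $\Tr\Ad u=1+\tr(u^2)/\det u$. It follows that $R_0\oplus L_0$ is a ring containing all the $u^2$. It therefore contains $\Lambda$.
\end{proof}

For $x\in\fs_\ell$ with $x^2\equiv0\pmod\ell$ put $\Psi(x)=\sqrt{1+x^2}+x$, using the binomial series. The map $\Psi$ preserves $\ell$-adic distances. It is inverse to $\Theta$ on the set of $g\in S_\ell$ with $\tr g\equiv2\pmod\ell$.

\begin{proposition}\label{prop_Pink}
Let $P\subseteq S_\ell$ be a closed normal pro-$\ell$ subgroup of $U$, and let $I$ be the ideal of $\Lambda$ generated by the $g-1$ with $g\in P$. Then $\Psi([\Lambda,I])$ is a closed subgroup of $U'$.
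\end{proposition}

\begin{proof}
Squaring is bijective on $P$, so $P\subseteq V$. As $P$ is normal and pro-$\ell$, the ideal $I$ is spanned by the $b(g-1)$ with $b\in\Lambda$ and $g\in P$, and its powers tend to $0$. Let $\fp\subseteq I\cap L$ be the span of $\Theta(P)$. Define $R$-modules $F_k$ by letting $F_0=L$ and letting $F_{k+1}$ be the span of $\fp\times F_k$. Lemma \ref{lemma_Squares} and \eqref{eq_Ad} give $F_1\subseteq\fp$. So the $F_k$ decrease, and $F_k\subseteq I^k$.

Apply \eqref{eq_Pink} with $x\in\fp$, first for $a,b\in L$ and then for $a\in\fp$, $b\in F_{k-1}$. We obtain
\begin{equation}\label{eq_Filtration}
x^2(L\times L)\subseteq F_1,\qquad x^2F_k\subseteq F_{k+1}\quad(k\geq1).
\end{equation}
Write $\Psi(x)=t_x+x$, so that $t_x-1\in x^2R$. For $g=\Psi(x)\in P$ and $b=\rho+w\in R\oplus L$ we have
\[
\Theta(b(g-1))=(t_x-1)w+\rho x+w\times x.
\]
Together with \eqref{eq_Filtration} this shows that $[\Lambda,I]=F_1$.

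For $k\geq1$ and $x,y\in F_k$ we have
\[
\Theta(\Psi(x)\Psi(y))=t_yx+t_xy+x\times y\equiv x+y\pmod{F_{k+1}}.
\]
Thus $C_k=\Psi(F_k)\subseteq1+I$ is a compact group, and $\Theta$ induces an isomorphism $C_k/C_{k+1}\cong F_k/F_{k+1}$. Since the $C_k$ shrink to $1$, it is enough to show that $N_k=U'\cap P\cap C_k$ maps onto $F_k/F_{k+1}$ for every $k\geq1$. Its image is a closed subgroup, hence a submodule.

Take $g=\Psi(x)\in P$ and $u\in U$. Put $z=(\Ad u-\Ad u^{-1})x$ and $c=(ugu^{-1})(u^{-1}gu)^{-1}\in U'\cap P$. Then
\[
\Theta(c)=t_xz-z\times(u^{-1}xu).
\]
So if $z\in F_k$, then $c\in N_k$ and $c$ maps to the class of $z$. By lemma \ref{lemma_Squares} and \eqref{eq_Ad} these elements $z$ span $F_1$, which settles $k=1$. If $N_k$ maps onto $F_k/F_{k+1}$, then the elements $z$ coming from $g\in N_k$ and $u\in P$ span $F_{k+1}$ modulo $F_{k+2}$. This completes the induction.
\end{proof}

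We record two more facts. Suppose that a closed subgroup $C\subseteq S_\ell$ is the image of a finite-index submodule $F\subseteq\fs_\ell$ under a distance-preserving map. Counting modulo a large power of $\ell$ gives
\begin{equation}\label{eq_Volume}
[S_\ell:C]=(1-\ell^{-2})^n\,[\fs_\ell:F].
\end{equation}
This holds for $\ell=2$ as well.

\begin{lemma}\label{lemma_Coprime}
Let $\Gamma\subseteq\GL_2(\Z_\ell)$ be open and let $Q$ be an open normal pro-$\ell$ subgroup. If $\Gamma$ contains a non-scalar element $\tau$ of finite order prime to $\ell$, then $\ell$ divides $[\Gamma':Q']$.
\end{lemma}

\begin{proof}
The element $\tau$ does not centralise the open subgroup $Q$. By Burnside's theorem on coprime automorphisms it acts nontrivially on $Q/Q'$. Hence $\Gamma'\cap Q\neq Q'$.
\end{proof}

\section{Commutator subgroups at a fixed prime}\label{sect_Local}

\begin{definition}
An order $\Lambda\subseteq\M_\ell$ \textbf{governs} an open subgroup $U$ of $\Delta_\ell$ if
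\begin{itemize}
\item $u^2\in\Lambda$ for all $u\in U$;
\item $[S_\ell:U']\leq[\fs_\ell:[\Lambda,\Lambda]]$;
\item $\B_\ell(N)^n\subseteq U'$ for every positive integer $N$ with $N\fs_\ell\subseteq[\Lambda,\Lambda]$.
\end{itemize}
\end{definition}

Note that $U\cap\Lambda$ is a subgroup, being a closed submonoid of a profinite group.

\subsection{Odd primes}

Call an index $i$ \emph{small} for $U$ if $\pi_i(U)'$ is pro-$\ell$. Call it \emph{large} if $\ell\geq7$ and the reduction of $\pi_i(U)$ modulo $\ell$ contains $\SL_2(\F_\ell)$.

\begin{theorem}\label{thm_Odd}
Let $\ell$ be odd and let $U\subseteq\Delta_\ell$ be an open subgroup for which every index is small or large. Let $t$ be the number of $i$ such that the reduction of $\pi_i(U)$ has order prime to $\ell$. Then $U$ is governed by an order $\Lambda$, of index $\ell^k$ say, with the following properties:
\begin{enumerate}
\item every finite simple quotient of $U'$ is $\Z/\ell\Z$ or, if $\ell\geq7$, possibly $\PSL_2(\F_\ell)$;
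\item $[U:U\cap\Lambda]\leq\min\{4^n,2^{k-2t}\}$;
\item if $U\not\subseteq\Lambda$, then $[S_\ell:U']\leq\ell^{2k-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $U$ by $\Z_\ell^\times U$ affects none of the assertions, so we assume that $U$ contains $\Z_\ell^\times$. In the first two cases below we take $\Lambda=\Lambda(V)=R\oplus L$ as in section \ref{sect_Pink}. Lemma \ref{lemma_Brackets}, applied to $\Z_\ell^n\oplus L$, shows that
\begin{equation}\label{eq_Saving}
[\fs_\ell:[\Lambda,\Lambda]]\leq\ell^{2k-2}\qquad\text{if }R\neq\Z_\ell^n.
\end{equation}

\emph{Case 1: all indices are small.} Then $U'$ is pro-$\ell$, which gives (1). The Sylow pro-$\ell$ subgroup $Q$ of $U$ is normal, and by Schur--Zassenhaus $U=QT$ with $T$ finite abelian of order prime to $\ell$. We have $Q=(1+\ell\Z_\ell)P$ with $P=Q\cap S_\ell$, and $V=QT^2$. With $I$ as in proposition \ref{prop_Pink} we get $\Lambda=\Lambda(T^2)+I$, so $[\Lambda,\Lambda]=[\Lambda,I]$. Therefore
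\begin{equation}\label{eq_Small}
C:=\Psi([\Lambda,\Lambda])\subseteq U'.
\end{equation}
If $N\fs_\ell\subseteq[\Lambda,\Lambda]\subseteq I$, then $\ell\mid N$ and $\B_\ell(N)^n=\Psi(N\fs_\ell)$. In view of \eqref{eq_Volume}, $\Lambda$ governs $U$.

Over $\overline\Q_\ell$ the group $T$ acts through $2n$ characters, two for each index. Let $r$ be the number of their distinct restrictions to $T^2$. Let $T_1$ be the largest subgroup of $T$ on which any two of them agree whenever they agree on $T^2$. Then $[T:T_1]\leq2^{2n-r}$. The rings $\Lambda(T^2)\subseteq\Lambda(T_1)$ both have rank $r$, and the first is integrally closed because $\ell\nmid|T|$. So they are equal, $QT_1\subseteq\Lambda$, and $[U:U\cap\Lambda]\leq2^{2n-r}$.

The ideal $J=\ell\Lambda+I$ has index at most $\ell^r$ in $\Lambda$. The reduction of $\pi_i(J)$ is a nilpotent subalgebra of $M_2(\F_\ell)$, so it has dimension at most $1$, and it vanishes for $t$ values of $i$. Hence
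\[
k\geq3n+t-r\geq(2n-r)+2t,
\]
which proves (2).

If $U\not\subseteq\Lambda$, two of the characters agree on $T^2$ but not on $T$. Suppose that they belong to different indices. Since the determinants agree, the traces at these two indices agree on $T^2$, so they are congruent modulo $\ell$ on $\Lambda$. Then \eqref{eq_Saving} gives (3). Suppose instead that they belong to the same index $i$. Then $\pi_i(T^2)$ is scalar and $\pi_i(\Lambda)=\Lambda(\pi_i(Q))$. The inclusion \eqref{eq_Small} for the group $\Z_\ell^\times\pi_i(Q)$ gives $\pi_i(C)\subseteq\pi_i(Q)'$. As $\pi_i(T)$ is not scalar, lemma \ref{lemma_Coprime} shows that $[U':C]\geq\ell$. Now (3) follows from \eqref{eq_Volume} and lemma \ref{lemma_Brackets}.

\smallskip
\emph{Case 2: all indices are large.} We show that, up to conjugation, $\Lambda=M_2(R)$ and $U'=\SL_2(R)$. Results of this kind are well known over local rings; compare \cite{Man,CLM}.

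The ring $R$ is a product of $s\leq n$ complete local rings. Its radical is $\fr=R\cap\ell\Z_\ell^n$, and $R/\fr=\F_\ell^s$. Each maximal ideal $\mathfrak m$ is the kernel of some coordinate $i$ modulo $\ell$. Choose $v_1,\ldots,v_4\in V$ whose $i$-th coordinates reduce to a basis of $M_2(\F_\ell)$. The determinant of $(\tr v_av_b)$ is a unit of $R_{\mathfrak m}$, so the $v_a$ form a basis of $\Lambda_{\mathfrak m}$ over $R_{\mathfrak m}$. It follows that $\Lambda/\mathfrak m\Lambda=M_2(\F_\ell)$ and $\Lambda\otimes_R\Z_\ell^n=\M_\ell$. Lifting matrix units and conjugating in $\M_\ell^\times$, we may assume $\Lambda=M_2(R)$. Then $U'\subseteq V\cap S_\ell\subseteq\SL_2(R)$.

We claim that $U'$ maps onto $\SL_2(R/\fr)$. Since $\SL_2(\F_\ell)$ is perfect, Ribet's lemma \cite[p.~790]{Rib} reduces this to surjectivity onto $\PSL_2(\F_\ell)^2$ for any two coordinates that define different maximal ideals. If this fails, the image of $U'$ is the graph of conjugation by an element of $\PGL_2(\F_\ell)$. The image of $U$ normalises this graph, so the two residual projective representations of $U$ are conjugate. The two linear representations then differ by a character, whose square is trivial because the determinants agree. Their traces thus agree on $V$, and the two maximal ideals coincide. This contradiction proves the claim.

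Let $P$ be the kernel of reduction modulo $\ell$ on $U\cap S_\ell$. The corresponding ideal is $I=M_2(\mathfrak a)$ for some $\mathfrak a\subseteq\fr$. Suppose that $\mathfrak a\neq\fr$. Then $R/\mathfrak a$ has a quotient $R_1$ isomorphic to $\Z/\ell^2\Z$ or to $\F_\ell[\xi]/(\xi^2)$. The image $\Gamma$ of $V$ in $\PGL_2(R_1)$ is a quotient of $V/(1+\ell\Z_\ell)P$. The latter group contains $\SL_2(\F_\ell)^s$ with index prime to $\ell$, so it has no composition factor of order $\ell$. Hence $\Gamma$ injects into $\PGL_2(\F_\ell)$, with image containing $\PSL_2(\F_\ell)$.

For $R_1=\Z/\ell^2\Z$ this is impossible, because no proper subgroup of $\SL_2(\Z/\ell^2\Z)$ maps onto $\SL_2(\F_\ell)$ \cite[IV-23, Lemma 3]{Ser68}. In the other case we use $H^1(\SL_2(\F_\ell),\mathfrak{sl}_2(\F_\ell))=0$, valid for $\ell\geq7$ \cite[Lemma 2.48]{DDT}, to conjugate $\Gamma$ into $\PGL_2(\F_\ell)$. Every element of $V$ then maps to $(1+a\xi)\gamma$ with $a\in\F_\ell$ and $\gamma\in\GL_2(\F_\ell)$. Its determinant lies in $\F_\ell$, so $a=0$. This contradicts the fact that $V$ spans $M_2(R_1)$.

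So $I=M_2(\fr)$. By proposition \ref{prop_Pink}, $U'$ contains $\Psi(\mathfrak{sl}_2(\fr))$, which is the kernel of $\SL_2(R)\to\SL_2(R/\fr)$. We conclude that $U'=\SL_2(R)$. This group is perfect, which gives (1). We have $[\Lambda,\Lambda]=\mathfrak{sl}_2(R)$, and \eqref{eq_Volume} yields
\[
[S_\ell:U']=(1-\ell^{-2})^{n-s}[\fs_\ell:\mathfrak{sl}_2(R)].
\]
Moreover $N\Z_\ell^n\subseteq R$ implies $\B_\ell(N)^n\subseteq\SL_2(R)$. So $\Lambda$ governs $U$.

An element $u\in U$ induces an $R$-algebra automorphism of $M_2(R)$, which is inner. Thus $u=\lambda\gamma$ with $\gamma\in\GL_2(R)$ and $\lambda\in\Z_\ell^n$, and $\lambda^2=\det u/\det\gamma\in R^\times$. By Hensel's lemma $\lambda^2$ is a square in $R$, so $\lambda\in\{\pm1\}^nR^\times$. It follows that $[U:U\cap\Lambda]\leq2^{n-s}$. Since $t=0$ and $k\geq4(n-s)$, we get (2). If $U\not\subseteq\Lambda$ then $s<n$, and \eqref{eq_Saving} gives (3).

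\smallskip
\emph{General case.} Let $U_1$ and $U_2$ be the projections of $U$ to the small and to the large coordinates. The groups $U_1'$ and $U_2'$ have no common simple quotient, so $U'=U_1'\times U_2'$ by Goursat's lemma. The product of the orders constructed for $U_1$ and $U_2$ has all the required properties.
\end{proof}

\subsection{The prime 2}

\begin{proposition}\label{prop_Two}
Let $Y\subseteq\Delta_2$ be an open subgroup that is trivial modulo $4$. There are an open subgroup $W\subseteq Y$ and an order $\Lambda$ governing $W$ such that $[Y:W\cap\Lambda]\leq(32n)^{4n}$.
\end{proposition}

\begin{proof}
The maps $\exp$ and $\log$ are inverse isometries between $4\M_2$ and $1+4\M_2$. In the Hausdorff series $\log(e^xe^y)=x+y+\sum_{k\geq2}Z_k(x,y)$, the term $2^{k-1}Z_k$ is a $\Z_2$-combination of brackets of length $k$ \cite[II, \S8]{Bou}. Call a submodule $\fw\subseteq4\M_2$ \emph{powerful} if $[\fw,\fw]\subseteq4\fw$. For such a module
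\[
\log(e^xe^y)\equiv x+y\pmod{2^{j+1}\fw}\qquad(x,y\in2^j\fw).
\]
So the sets $\exp(2^j\fw)$ are groups, with successive quotients $2^j\fw/2^{j+1}\fw$. It follows that $\exp\fw$ is topologically generated by the exponentials of any spanning set of $\fw$.

Let $\fy$ be the span of $\log Y$, and let $q$ be the power of $2$ with $4n\leq q<8n$. For $y\in Y$ the operator $\Ad y$ is unipotent on $\fy/2\fy$, which has dimension at most $q$. Hence $\Ad y^{2q}\in1+4\operatorname{End}(\fy)$, and taking logarithms gives $[2q\log y,\fy]\subseteq4\fy$. So $\fw=2q\fy$ is powerful, and $W=\exp\fw$ is a subgroup of $Y$. Counting modulo powers of $2$, we find
\[
[Y:\exp(2\fw)]\leq[\fy:2\fw]\leq(32n)^{4n}.
\]

Put $\fc=[\fw,\fw]$. Then $[\fw,\fc]\subseteq4\fc$, so $\fc$ is powerful. For $x,y\in\fw$ we have $e^xe^ye^{-x}=e^{y+z}$, where
\[
z=\sum_{k\geq1}\frac{(\ad x)^ky}{k!}\equiv[x,y]\pmod{2\fc}.
\]
Brackets of length $k\geq2$ in $y+z$ and $y$ lie in $4^{k-1}\fc$. Hence $\log(e^xe^ye^{-x}e^{-y})\equiv[x,y]\pmod{2\fc}$. By Nakayama's lemma these logarithms span $\fc$, so $W'=\exp\fc$.

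Finally put $\fv=\Theta(\fw)\subseteq2\M_2$. The traces of the elements of $\fw$ are scalars, so $\fw\subseteq\Z_2+\fv$. Moreover $[\fv,\fv]=\fc\subseteq4\fv$, that is, $\fv\times\fv\subseteq2\fv$. Let $R$ be the $\Z_2$-algebra generated by $\langle\fv,\fv\rangle$. Then $\Lambda=R\oplus R\fv$ is a subring of $\M_2$ containing $\fw$. As $2^k/k!\in\Z_2$, it contains $\exp(2\fw)$, which is the set of squares in $W$; in particular it is an order. By \eqref{eq_Pink} we have $x^2\fc\subseteq4\fc$ for $x\in\fv$, and polarising gives $R\fc=\fc$. So $[\Lambda,\Lambda]=\fc$. Since $W'=\exp\fc$, formula \eqref{eq_Volume} and the equality $\B_2(N)^n=\exp(N\fs_2)$ for $4\mid N$ show that $\Lambda$ governs $W$.
\end{proof}

\section{Products of $n$ curves}\label{sect_Adelic}

\subsection{Notation and preliminaries}

We return to the group $G$ of theorem \ref{thm_Main}. Call a pair $(i,\ell)$ \emph{tame} if $\ell\geq7$ and the image of $G$ in $\operatorname{Aut}E_i[\ell]$ has order prime to $\ell$. There are finitely many tame pairs. By Dickson's classification \cite[\S2]{Ser72}, the projective image $\Pi_{i,\ell}$ at a tame pair is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. At any other pair with $\ell\geq7$, the image lies in a Borel subgroup or contains $\SL_2(\F_\ell)$.

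Put $c_0=|\GL_2(\Z/60\Z)|^n(32n)^{4n}=2211840^n(32n)^{4n}$. Using $\log n\leq n-1$ one checks that
\begin{equation}\label{eq_Constants}
\log(\kappa c_0)\leq44n^2.
\end{equation}

\begin{proposition}\label{prop_Global}
For each tame pair choose a cyclic subgroup $C_{i,\ell}\subseteq\Pi_{i,\ell}$, and let $G^0\subseteq G$ be the intersection of their inverse images. There are an open subgroup $U\subseteq G^0$ of index at most $c_0$ and orders $\Lambda_\ell$ governing $U_\ell$, given by theorem \ref{thm_Odd} for odd $\ell$, with the following properties. Writing $[\M_\ell:\Lambda_\ell]=\ell^{k_\ell}$, the product $D=\prod\ell^{k_\ell}$ is a finite multiple of $60$, and
\[
U'=\prod_\ell U_\ell',\qquad\B(D)^n\subseteq U',\qquad[S:U']\leq D^2.
\]
Moreover
\begin{equation}\label{eq_D}
D\leq\bigl((\kappa m)^{5/4}dH\bigr)^{2n},\qquad\text{where }m=c_0\,[G:G^0]\prod_{\ell\geq7}[U_\ell:U_\ell\cap\Lambda_\ell].
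\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ be the kernel of reduction modulo $60$ on $G^0$. Proposition \ref{prop_Two}, applied to $Y_2$, gives $W$ and $\Lambda_2$. Let $U$ be the inverse image of $W$ in $Y$, so that $U_2=W$.

At $\ell=3,5$ all indices are small for $U_\ell$. At $\ell\geq7$ the same is true of the indices with tame or Borel image. The group $U$ contains the kernel of
\[
G\to\GL_2(\Z_2)^n\times\GL_2(\Z/15\Z)^n\times\prod_{\text{tame}}\Pi_{i,\ell},
\]
and the composition factors of the image of this map are cyclic or $A_5$. So if $\ell\geq7$ and the image of $G$ in $\operatorname{Aut}E_i[\ell]$ contains $\SL_2(\F_\ell)$, then so does the image of this kernel, and $i$ is large. Theorem \ref{thm_Odd} thus provides $\Lambda_\ell$ for every odd $\ell$. For almost all $\ell$ we have $U_\ell=\Delta_\ell$, whose squares span $\M_\ell$; hence $D$ is finite.

For distinct $\ell$ the groups $U_\ell'$ have no common finite simple quotient. By Goursat's lemma and induction, $U'$ maps onto every finite product of them. Being closed, it is their full product. The inclusion and the index bound now follow from lemma \ref{lemma_Brackets}, and $60\mid D$ because $\B(D)^n\subseteq Y$.

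For $\ell=3,5$ every element of the pro-$\ell$ group $U_\ell$ is a square, so $U_\ell\subseteq\Lambda_\ell$. Therefore $U\cap\prod\Lambda_\ell$ has index at most $m$ in $G$, and \eqref{eq_D} follows from proposition \ref{prop_Order}.
\end{proof}

\subsection{A bound for the level}

\begin{theorem}\label{thm_Level}
Let $0<\varepsilon\leq1$ and $c=\exp\bigl(24^{n(1+1/\varepsilon)}\bigr)$. There is a multiple $D$ of $60$ such that
\[
D\leq(c\,dH)^{2n(1+\varepsilon)},\qquad\B(D)^n\subseteq G',\qquad[S:G']\leq D^2.
\]
\end{theorem}

\begin{proof}
Every $\Pi_{i,\ell}$ has a cyclic subgroup of index at most $12$; use these in proposition \ref{prop_Global}. The number of tame pairs at $\ell$ is at most the number $t$ of theorem \ref{thm_Odd}. By part (2) of that theorem $k_\ell\geq2t$, and the prime $\ell\geq7$ contributes to $m$ a factor of at most
\[
12^t\min\{4^n,2^{k_\ell-2t}\}\leq\min\{48^n,12^{k_\ell/2}\}.
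\]
Put $\nu=n(1+1/\varepsilon)\geq2n$ and $\ell_0=23^\nu$. For $\ell>\ell_0$ we have $(12^{k_\ell/2})^{5/4}\leq\ell^{k_\ell/(2\nu)}$. Writing $\pi(x)$ for the number of primes up to $x$, we deduce from \eqref{eq_D} that
\[
D^{1/(2n)}\leq\bigl(\kappa c_0\,48^{n\pi(\ell_0)}\bigr)^{5/4}D^{1/(2\nu)}\,dH.
\]
By \eqref{eq_Constants} and the estimate $\pi(x)\leq1.26x/\log x$ \cite{RS}, the logarithm of the first factor on the right is at most $\frac54(0.084+0.778)\ell_0\leq24^\nu$. It remains to note that $\frac1{2n}-\frac1{2\nu}=\frac1{2n(1+\varepsilon)}$.
\end{proof}

\subsection{The exponent $4n$}

To remove $\varepsilon$ we choose the cyclic subgroups differently, so that each factor of $m$ is matched by a saving in the inequality $[S:G']\leq D^2$.

\begin{theorem}\label{thm_Commutator}
We have $[S:G']\leq\exp\bigl(2^{150n^3}\bigr)(dH)^{4n}$.
\end{theorem}

\begin{proof}
Put $A=2^{10n+3}$. If $|\Pi_{i,\ell}|\leq A$, take $C_{i,\ell}$ trivial. Otherwise $\Pi_{i,\ell}$ is cyclic or dihedral, and we take its largest cyclic subgroup. Each dihedral group of order greater than $A$ defines a quadratic character of $G$. Among these characters choose a basis $\eta_1,\ldots,\eta_r$ of the group they generate.

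Apply proposition \ref{prop_Global}. Let $\Sigma_1$ be the set of $\ell\geq7$ with $U_\ell\not\subseteq\Lambda_\ell$. Let $\Sigma_2$ be the set of $\ell$ occurring in a tame pair with $1<|\Pi_{i,\ell}|\leq A$, and put $\Sigma=\Sigma_1\cup\Sigma_2$. Then $m\leq c_0\,2^r(4A)^{n|\Sigma|}$. With $b=(4A)^{5n^2}$, formula \eqref{eq_D} gives
\begin{equation}\label{eq_Cost}
D^2\leq(\kappa c_0)^{5n}\,2^{5nr}\,b^{|\Sigma|}\,(dH)^{4n}.
\end{equation}

There are three savings. First, theorem \ref{thm_Odd}(3) gives $[S:U']\leq D^2\prod_{\ell\in\Sigma_1}\ell^{-1}$.

Second, let $\ell\in\Sigma_2$, with corresponding index $i$. Put $\Gamma=\Z_\ell^\times\pi_i(G_\ell)$ and let $Q$ be the kernel of reduction modulo $\ell$ on $\Gamma$. The group $\Gamma/Q$ is non-scalar of order prime to $\ell$, so lemma \ref{lemma_Coprime} applies. Since $\pi_i(U_\ell)\subseteq\Z_\ell^\times Q$, the surjection $G'\to\Gamma'$ maps $U'$ into $Q'$. Hence $\ell$ divides $[G':U']$, and so $[G':U']\geq\prod_{\ell\in\Sigma_2}\ell$.

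Third, map $G$ to the product of the $r$ dihedral groups that gave the $\eta_j$, and let $C_1,\ldots,C_r$ be their cyclic subgroups of index $2$. The image of $U'$ is trivial. The image of $G'$ lies in $\prod C_j$ and projects onto the squares in each $C_j$. Choose $g\in G$ on which $\eta_j$ is $-1$ and the other basis characters are $1$. For $x$ in the image of $G'$, the element $xgx^{-1}g^{-1}$ has $j$-th coordinate $x_j^2$ and trivial other coordinates. So the image of $G'$ contains all fourth powers in $\prod C_j$, and $[G':U']\geq(A/8)^r=2^{10nr}$.

Taking the geometric mean of the last two bounds and using \eqref{eq_Cost}, we obtain
\[
[S:G']\leq D^2\,2^{-5nr}\prod_{\ell\in\Sigma}\ell^{-1/2}\leq(\kappa c_0)^{5n}(dH)^{4n}\prod_{\ell\in\Sigma}\frac b{\sqrt\ell}.
\]
The last product is at most $\prod_{j\leq b^2}(b^2/j)^{1/2}\leq e^{b^2/2}$, and $(\kappa c_0)^{5n}\leq e^{220n^3}\leq e^{b^2/2}$. Finally $b^2=2^{100n^3+50n^2}\leq2^{150n^3}$.
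\end{proof}

\section{Products with large index}\label{sect_Lower}

We now construct many curves that have few bad primes between them. Their joint $2$-adic image then has too few generators to be large. The pigeonhole argument follows the method of Erd\H os, Stewart and Tijdeman for $S$-unit equations \cite{EST}.

\begin{proof}[Proof of theorem \ref{thm_Lower}]
Let $k$ be a large multiple of $12$, and consider the products of $k$ distinct primes among the first $k^3$. There are at least $k^{2k}$ such products, each at most $X=k^{7k/2}$. So some integer $c\leq2X$ can be written in at least $k^{k/2}/2$ ways as a sum $a+b$ of two of them. The curves
\[
y^2=x(x-a)(x-c)
\]
have discriminant $16(abc)^2$. They all have good reduction outside one set of at most $2k^3$ primes, and their heights are $O(k\log k)$.

Each $j$-invariant arises from at most six values of $a/c$. There are thirteen rational CM $j$-invariants. Two non-CM curves over $\Q$ that are geometrically isogenous are isogenous over $\Q$ up to a quadratic twist, so by Kenku's theorem \cite{Ken} a geometric isogeny class of such curves contains at most eight rational $j$-invariants. We can therefore select $n=k^{k/3}$ of our curves that satisfy the hypotheses of theorem \ref{thm_Main}. For them $H=O(\log n)$.

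The group $G_2$ is trivial modulo $2$. It is the Galois group of a pro-$2$ extension of $\Q$ with at most $2k^3$ ramified finite primes. Counting quadratic subfields shows that it has a set of at most $3k^3$ topological generators $g_\alpha$. Put $j=k/12$. Since $g_\alpha-1\in2\M_2$, the ring $\Lambda(G_2)$ is spanned modulo $2^j\M_2$ by the monomials of degree less than $j$ in the $g_\alpha-1$. There are at most $(3k^3)^j\leq n$ of these, so the image of $G_2$ modulo $2^j$ has order at most $2^{jn}$. As $|\SL_2(\Z/2^j\Z)|\geq2^{3j-1}$, we get
\[
\log[\Delta:G]\geq(k/6-1)\,n\log2.
\]
To finish, note that $k\sim3\log n/\log\log n$ and $\frac12\log2>\frac13$.
\end{proof}

\section{Conclusion}\label{sect_Conclusion}

\begin{proof}[Proof of theorem \ref{thm_Main}]
The common determinant on $G$ is the cyclotomic character, whose image has index at most $d$ in $\hat\Z^\times$. Hence $[\Delta:G]\leq d\,[S:G\cap S]\leq d\,[S:G']$, and \eqref{eq_Main} follows from theorem \ref{thm_Commutator}.

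For \eqref{eq_Pairs} we use the reduction to pairs of \cite[\S3]{Lom16}. Put $X=\exp(24^4)\,dH=e^{331776}dH$, and apply theorem \ref{thm_Level} with $\varepsilon=1$ to one or two curves. This settles the case $n=2$, so assume $n\geq3$. It also shows that $\pi_1(G')$ has index at most $X^8$ in $\SL_2(\hat\Z)$, and that for $j<i$ the normal subgroup $N_j=G'\cap\ker\pi_j$ satisfies $\pi_i(N_j)\supseteq\B(D_{ij})$, with $60\mid D_{ij}$ and $D_{ij}\leq X^8$.

If $60$ divides $a$ and $b$, the closed subgroup generated by the commutators of $\B(a)$ with $\B(b)$ contains $\B(2ab)$. Indeed, there is a unit $u\equiv1\pmod a$ of $\hat\Z$ with $(u^2-1)\hat\Z=2a\hat\Z$. The commutators of $\operatorname{diag}(u,u^{-1})$ with the elementary matrices of level $b$ are those of level $2ab$, and these generate $\B(2ab)$ as a closed normal subgroup.

The iterated commutator of $N_1,\ldots,N_{i-1}$ lies in their intersection. So $\pi_i\bigl(\bigcap_{j<i}N_j\bigr)$ contains $\B\bigl(\prod_{j<i}2D_{ij}\bigr)$. Since $\B(N)$ has index at most $N^3$, we conclude that
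\[
[S:G']\leq X^8\prod_{j<i}(2D_{ij})^3\leq X^8\,(2X^8)^{3n(n-1)/2}\leq X^{14n(n-1)}.\qedhere
\]
\end{proof}

When the individual images are under control, only congruences between the curves contribute, and the exponent drops.

\begin{theorem}\label{thm_BoundedLevel}
In the situation of theorem \ref{thm_Main}, let $N$ be a positive integer such that $\pi_i(G_\ell)\supseteq\B_\ell(N)$ for all $i$ and $\ell$. For every $\varepsilon>0$ there is an effective constant $C(n,N,\varepsilon)$ such that
\[
[\Delta:G]\leq C(n,N,\varepsilon)\cdot d\cdot(dH)^{3n/2+\varepsilon}.
\]
\end{theorem}

\begin{proof}
Take $U$, $\Lambda_\ell$ and $D$ as in the proof of theorem \ref{thm_Level}. Tame pairs occur only for $\ell\mid N$, so $[G:U]$ is at most an integer $m_0$ depending only on $n$ and $N$. Hence $g^{2\cdot m_0!}\in\Lambda_\ell$ for all $g\in G_\ell$. Put $N_1=2N\cdot m_0!$. The ring $\pi_i(\Lambda_\ell)$ contains $1+N_1e_{12}$ and $1+N_1e_{21}$, and therefore contains $N_1^2M_2(\Z_\ell)$. Lemma \ref{lemma_Brackets}(2) gives $[S:U']\leq N_1^{18n}D^{3/4}$. We conclude by the bound on $D$ in theorem \ref{thm_Level}, used with a smaller $\varepsilon$.
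\end{proof}

\begin{remark}
A single $N$ works for all semistable curves over $\Q$. Their $\ell$-adic representations are surjective for $\ell\geq11$ by \cite[Theorem 4]{Maz} and \cite[IV-23, Lemma 3]{Ser68}, and have uniformly bounded level at each remaining prime by \cite{Ara}. So $n$ pairwise non-isogenous semistable curves over $\Q$ satisfy $[\Delta:G]\ll_{n,\varepsilon}H^{3n/2+\varepsilon}$, with a constant for which we claim no effectivity.
\end{remark}

\end{document}
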